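\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sca}[1]{\langle #1 \rangle}

\begin{document}

\title[Free Analytic Toeplitz Algebras]{Free Analytic Toeplitz Algebras: the Commutant and the Bicommutant Modulo the Compacts}
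\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the essential bicommutant problem for the analytic Toeplitz algebra $\L_d$ of the free semigroup.
For $2 \leq d < \infty$ the essential bicommutant is the norm-closed algebra generated by $\L_d$ and the adjoints of the creation operators, which is the free version of $H^\infty + C$.
For $d = \infty$ it consists of the compact perturbations of $\L_\infty$.
In contrast, Davidson's description of the essential commutant of $H^\infty$ fails for $2 \leq d < \infty$, and we replace it by a continuity criterion.
We also show that the commutant of $\L_d$ modulo the Schatten $p$-class obeys Davidson's description, up to norm closure, if and only if $p \leq 1$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{essential commutant} $\E(\A)$ of a set $\A$ of Hilbert space operators consists of the operators that commute with every element of $\A$ modulo the compacts $\K$.
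We call $\E(\E(\A))$ the \emph{essential bicommutant}.
Two classical theorems compute these algebras in the selfadjoint setting.
Johnson-Parrott \cite{JP72} and Popa \cite{Popa87} proved that $\E(\A) = \A' + \K$ for a von Neumann algebra $\A$.
Voiculescu \cite{Voi76} proved that $\E(\E(\A)) = \A + \K$ for a separable unital C*-algebra $\A$.
There is no comparable result for general algebras.
For example, Xia showed that the full Toeplitz algebra differs from its essential bicommutant on the Hardy space \cite{Xia08}, although the two agree on the Bergman space \cite{Xia18}.
See also Hagger \cite{Hag21} for the Segal-Bargmann spaces.

The basic nonselfadjoint result is due to Davidson \cite{Dav77}.
It states that the essential commutant of the analytic Toeplitz operators on $H^2$ is
\begin{equation}\label{eq:dav}
\{ T_f + K \mid f \in H^\infty + C(\mathbb{T}), \, K \in \K \}.
\end{equation}
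This algebra is commutative modulo $\K$, and so it is the essential bicommutant as well.
Davidson's theorem has been extended to commuting variables, notably to spherical isometries by Didas-Eschmeier-Everard \cite{DEE11}.
Versions modulo the finite rank operators were obtained by Gu \cite{Gu04} and Guo-Wang \cite{GW06}.

In noncommuting variables the role of $H^\infty$ is taken by the algebras $\L_d$ and $\R_d$ of Popescu \cite{Pop91, Pop95} and Davidson-Pitts \cite{DP99}.
They are the weakly closed algebras generated by the left and the right creation operators $L_i$ and $R_i$ on the full Fock space, and each is the commutant of the other.
The algebra \eqref{eq:dav} is generated by the analytic Toeplitz operators and the backward shift.
Its free counterparts are therefore the \emph{Sarason algebras}
\[
\S_L := \overline{\operatorname{alg}}^{\|\cdot\|}\{\L_d, L_1^*, \dots, L_d^*\}
\quad \text{and} \quad
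\S_R := \overline{\operatorname{alg}}^{\|\cdot\|}\{\R_d, R_1^*, \dots, R_d^*\}.
\]
It is easy to see that $\S_R \subseteq \E(\L_d)$ and $\S_L \subseteq \E(\E(\L_d))$.
Davidson's theorem says that both inclusions are equalities when $d = 1$.
To our knowledge neither has been decided for any $d \geq 2$.
Here we decide both, and the answers are different.
Our main result concerns the bicommutant.

\begin{theorem}[Theorem \ref{T:bicom}, Theorem \ref{T:infty}]
If $2 \leq d < \infty$ then $\E(\E(\L_d)) = \S_L$.
More precisely, every operator $Y$ satisfies
\[
\dist(Y, \S_L) \leq 24 \sup \{ \|[Y, X]\|_e \mid X \in \E(\L_d), \, \|X\| \leq 1 \}.
\]
For infinitely many generators we have $\E(\E(\L_\infty)) = \L_\infty + \K$.
\end{theorem}

The first inclusion, on the other hand, is proper.
The essential commutant is not even contained in the Toeplitz algebra $\ca(\R_d)$.
We characterize its elements by a continuity condition with respect to the vacuum vector $\Om$, rather than by a list of generators.

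\begin{theorem}[Theorem \ref{T:crit}, Theorem \ref{T:diag}]
Let $2 \leq d < \infty$.
An operator $X$ is in $\E(\L_d)$ if and only if every $[X, L_i]$ is compact and for every $\eps > 0$ there is a constant $C$ such that
\[
\|[X, A]\| \leq \eps \|A\| + C \|A \Om\| \quad \text{for all } A \in \L_d.
\]
Moreover $\E(\L_d)$ contains a selfadjoint contraction at distance $1$ from $\ca(\R_d)$.
\end{theorem}

This raises the question of how small the commutators must be for Davidson's description to persist.
On the Schatten scale the threshold is the trace class.

\begin{theorem}[Corollary \ref{C:schatten}]
Let $2 \leq d < \infty$ and $0 < p < \infty$.
The commutant of $\L_d$ modulo the Schatten $p$-class has norm closure $\S_R$ if and only if $p \leq 1$.
\end{theorem}

The strategy is to measure the distance to $\S_L$ by commutators with matrices over $\R_d$ (Proposition \ref{P:dist}).
For an element of the essential bicommutant we then need estimates that are uniform over all such matrices.
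These come from the very operators that violate Davidson's theorem.
We construct a large family of them in Proposition \ref{P:rows}.
The family contains approximate coisometries that almost commute with the $L_i$, and we can multiply those on the left by any row contraction over $\R_d$ without leaving the family.

Throughout we exploit that $\L_d$ and $\R_d$ contain infinitely many isometries with orthogonal ranges, so that a column of elements can be stored in a single element.
This device is familiar from the hyper-reflexivity theorems of Davidson-Pitts \cite{DP99} and Bercovici \cite{Ber98}.
Section \ref{S:pre} contains the distance formula and a gliding hump lemma.
The essential commutant and the essential bicommutant are treated in Sections \ref{S:com} and \ref{S:bicom}, and the Schatten classes in Section \ref{S:schatten}.

\section{Preliminaries}\label{S:pre}

We assume that $2 \leq d < \infty$, except in Subsection \ref{Ss:infty}.
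We write $[X, Y] = XY - YX$, and $T^{(m)}$ for the direct sum of $m$ copies of $T$.
The essential norm, the trace norm and the Hilbert-Schmidt norm are denoted by $\|\cdot\|_e$, $\|\cdot\|_1$ and $\|\cdot\|_2$.
Infinite sums of operators converge in the strong operator topology.

\subsection{Operators on the Fock space}

Let $\mathbb{F}_d^+$ be the set of words in the letters $1, \dots, d$.
Powers denote repetition, so that $21^3$ is the word $2111$.
Let $\F = \ell^2(\mathbb{F}_d^+)$ with basis $\{e_x\}$, and put $\Om = e_\emptyset$.
The creation operators are given by
\[
L_u e_x = e_{ux} \quad \text{and} \quad R_u e_x = e_{xu}.
\]
Note that $R_{ux} = R_x R_u$.
Reversing words defines a unitary that interchanges $\L_d$ with $\R_d$ and $\S_L$ with $\S_R$, and hence every statement has a mirror image.
A set of words is a \emph{suffix code} if no member is a suffix of another.
In this case the corresponding $R_u$ have orthogonal ranges.

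Let $P_k$ be the finite rank projection onto the span of the words of length less than $k$, and put
\[
Q_k := I - P_k = \sum_{|u| = k} L_u L_u^* = \sum_{|u| = k} R_u R_u^*.
\]
The range of $Q_k$ is invariant for $\L_d$ and $\R_d$, and $\|T\|_e = \lim_k \|T Q_k\|$ for every $T$.
We will use the following facts from \cite{Pop89, Pop95, DP99}.
\begin{enumerate}[(a)]
\item $\L_d' = \R_d$ and $\R_d' = \L_d$. Every $A \in \L_d$ is the strong limit of polynomials in the $L_i$ of norm at most $\|A\|$.
\item Every closed subspace of $\F \otimes \ell^2$ that is invariant for $\L_d \otimes I$ is the range of a partial isometry commuting with $\L_d \otimes I$.
\end{enumerate}

For $A \in \L_d$ we have $A e_x = R_x A \Om$.
Thus a bounded sequence $(A_n)$ in $\L_d$ tends strongly to zero if and only if $\|A_n \Om\| \to 0$.
In this case $A_n^* \to 0$ strongly as well, since $A_n^* P_k = P_k A_n^* P_k$.
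We also have
\begin{equation}\label{eq:comm}
[R_c^*, A] e_x =
\begin{cases}
R_u^* A \Om & \text{if } c = ux \text{ with } u \neq \emptyset, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Indeed, if $x = yc$ then both $R_c^* A e_x$ and $A R_c^* e_x$ equal $A e_y$.
If $c = ux$ with $u \neq \emptyset$ then $R_c^* R_x = R_u^*$ and $R_c^* e_x = 0$.
In the remaining case $R_c^* R_x = 0$.

\subsection{The Sarason algebras}

Essential commutants are norm-closed algebras.
By \eqref{eq:comm} every $[R_i^*, A]$ has rank at most one, and so $\S_R \subseteq \E(\L_d)$.
If $X \in \E(\L_d)$ then modulo $\K$ we have
\[
L_i^* X \equiv \sum_j L_i^* X L_j L_j^* \equiv \sum_j L_i^* L_j X L_j^* = X L_i^*.
\]
Therefore $\S_L \subseteq \E(\E(\L_d))$.

\begin{definition}
For $Y \in \B(\F)$ and $k \geq 0$ let
\[
\theta_k(Y) := \sup \big\{ \| [Y^{(m)}, \Theta] \, Q_k^{(m)} \| \mid m \geq 1, \, \Theta \in M_m(\R_d), \, \|\Theta\| \leq 1 \big\}.
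\]
We write $\theta(Y)$ for the limit of this decreasing sequence.
\end{definition}

The next proposition uses the duality argument behind distance formulas of Arveson type \cite{Arv75}.

\begin{proposition}\label{P:dist}
The algebra $\S_L$ is the closed linear span of the operators $A L_w^*$ with $A \in \L_d$ and $w \in \mathbb{F}_d^+$.
Moreover
\[
\dist(Y, \S_L) \leq \theta(Y) \leq 2 \dist(Y, \S_L) \quad \text{for all } Y \in \B(\F).
\]
\end{proposition}

\begin{proof}
The function $\theta$ is a seminorm bounded by $2\|\cdot\|$.
It vanishes on $\L_d$, and on each $L_i^*$ because $[L_i^*, B] L_j = 0$ for $B \in \R_d$.
For fixed $l$ we have $\lim_k \|P_l T Q_k\| = 0$, and so the Leibniz rule gives
\[
\theta(ST) \leq \|S\| \theta(T) + \theta(S) \|T\|.
\]
Hence $\theta$ vanishes on $\S_L$, which proves the second inequality.

Let $\mathcal{V} \subseteq \S_L$ be the closed span in the statement.
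It contains the matrix units $L_u (I - \sum_i L_i L_i^*) L_v^*$ and thus it contains $\K$.
It remains to show that $\dist(Y, \mathcal{V}) \leq \theta_k(Y)$ for all $k$.
Let $\Lambda$ be the row isometry $(L_w)_{|w| = k}$, and let $\mathcal{M}$ be the w*-closed space of rows $(A_w)_{|w| = k}$ over $\L_d$.
Since $Y = Y P_k + Y \Lambda \Lambda^*$ we have $\dist(Y, \mathcal{V}) \leq \dist(Y\Lambda, \mathcal{M})$.

The latter distance is the supremum of $|\phi(Y \Lambda)|$ over the w*-continuous contractive functionals $\phi$ that annihilate $\mathcal{M}$.
Write
\[
\phi\big( (T_w)_w \big) = \sum_{|w| = k} \sca{(T_w \otimes I) \xi_w, \eta}
\]
with $\xi_w, \eta \in \F \otimes \ell^2$ such that $\sum_w \|\xi_w\|^2 \leq 1$ and $\|\eta\| \leq 1$.
Then $\eta$ is orthogonal to the $(\L_d \otimes I)$-invariant subspace generated by the $\xi_w$.
By (b) this subspace is the range of a partial isometry $\Theta$, whose matrix entries lie in $\R_d$ by (a).
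The vector $\zeta = \sum_w (L_w \otimes I) \Theta^* \xi_w$ lies in the unit ball of $Q_k \F \otimes \ell^2$.
We have $\Theta \zeta = \sum_w (L_w \otimes I) \xi_w$ and $\Theta^* \eta = 0$, so that
\[
\phi(Y \Lambda) = \sca{(Y \otimes I) \Theta \zeta, \eta} = \sca{[Y \otimes I, \Theta] \zeta, \eta}.
\]
Approximating $\Theta$ by its finite corners gives $|\phi(Y \Lambda)| \leq \theta_k(Y)$.
\end{proof}

\subsection{Summing commutators}

Gliding hump arguments are standard in this subject; see \cite{JP72, Dav77} and \cite[Lemma 2.1]{MX00}.
We need a quantitative version.

\begin{lemma}\label{L:hump}
Let $V_1, V_2, \dots$ be isometries on $\F$ with orthogonal ranges.
Let $X_1, X_2, \dots$ be operators such that $\sum_j X_j^* X_j \leq I$ and $X_j^* \to 0$ strongly.
Suppose that $Y \in \B(\F)$ and $\kappa \geq 0$ satisfy
\[
\|[Y, V_l]\|_e \leq \kappa \quad \text{and} \quad \Big\| \Big[ Y, \sum_l V_l X_{j_l} \Big] \Big\|_e \leq \kappa
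\]
for every $l$ and every finite or infinite sequence $j_1 < j_2 < \cdots$.
Then $\limsup_j \|[Y, X_j]\| \leq 3 \kappa$.
\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence and assume that $\|[Y, X_j]\| > c > 3\kappa$ for all $j$.
Put
\[
T_{l,j} := [Y, V_l X_j] = [Y, V_l] X_j + V_l [Y, X_j].
\]
Fix $l$ and let $j \to \infty$.
Then $T_{l,j} \to 0$ strongly since $X_j \to 0$ strongly.
As $X_j^* \to 0$ strongly we also have $\limsup_j \|[Y, V_l] X_j\| \leq \kappa$.
Consequently $\liminf_j \|T_{l,j} Q_k\| \geq c - \kappa$ for every $k$.

We choose indices $j_l$ and unit vectors $\xi_l$ inductively.
First pick $k_l \geq l$ such that
\[
\Big\| \sum_{i < l} T_{i, j_i} Q_{k_l} \Big\| \leq \kappa + 2^{-l}.
\]
Next pick $j_l > j_{l-1}$ and a unit vector $\xi_l \in Q_{k_l} \F$ such that
\[
\|T_{l, j_l} \xi_l\| \geq c - \kappa - 2^{-l} \quad \text{and} \quad \|T_{l, j_l} \xi_i\| \leq 2^{-l} \text{ for } i < l.
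\]
For $X = \sum_l V_l X_{j_l}$ we get $\|[Y, X] \xi_l\| \geq c - 2\kappa - 3 \cdot 2^{-l}$.
Since $\xi_l \to 0$ weakly, it follows that $\|[Y, X]\|_e \geq c - 2\kappa > \kappa$, a contradiction.
\end{proof}

\section{The essential commutant}\label{S:com}

\subsection{A criterion}

We begin with a case of Popescu's factorization theorem for multi-Toeplitz operators \cite{Pop95}.
We include a proof in order to obtain the estimate at the vacuum.

\begin{lemma}\label{L:factor}
For every contraction $A \in \L_d$ there is a $G \in \L_d$ such that
\[
G^* G + \tfrac12 A^* A = I \quad \text{and} \quad \|(I - G) \Om\| \leq \|A \Om\|.
\]
\end{lemma}

\begin{proof}
The operator $T = I - \frac12 A^* A$ satisfies $R_i^* T R_j = \delta_{i,j} T$ and $I \leq T^{-1} \leq I + A^* A$.
Put $h = T^{-1} \Om$ and $t = \sca{h, \Om}$, so that $1 \leq t \leq 1 + \|A\Om\|^2$.
For $w \neq \emptyset$ we have $\sca{T R_w h, h} = \sca{R_w h, \Om} = 0$.
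Hence $\sca{T R_u h, R_v h} = t \delta_{u,v}$ for all words $u, v$.
Therefore $D e_u := t^{-1/2} R_u h$ defines a bounded operator $D \in \R_d' = \L_d$ with $D^* T D = I$.

The range of $D$ is closed, and we claim that it is all of $\F$.
Given $\xi \neq 0$ let $u$ be a shortest word in its support.
Then $\xi = \sum_{|v| = |u|} R_v R_v^* \xi$ and so
\[
\sca{T \xi, R_u h} = \sca{T R_u^* \xi, h} = \sca{\xi, e_u} \neq 0.
\]
As $T$ is invertible, the claim follows.
Now $G = D^{-1}$ lies in $\L_d$ and $G^* G = T$.
The vacuum state is multiplicative on $\L_d$, and thus $\sca{G\Om, \Om} = t^{-1/2}$.
Therefore $\|(I - G)\Om\|^2 \leq 2 - 2 t^{-1/2} \leq t - 1 \leq \|A\Om\|^2$.
\end{proof}

\begin{theorem}\label{T:crit}
An operator $X \in \B(\F)$ is in $\E(\L_d)$ if and only if
\begin{enumerate}[(i)]
\item $[X, L_i]$ is compact for $i = 1, \dots, d$; and
\item for every $\eps > 0$ there is a $C$ such that $\|[X, A]\| \leq \eps \|A\| + C \|A \Om\|$ for all $A \in \L_d$.
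\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and (ii), and approximate $A \in \L_d$ by polynomials $A_n$ as in (a).
Each $[X, A_n]$ is compact by (i), and $\|[X, A - A_n]\| \to 0$ by (ii).
Hence $X \in \E(\L_d)$.

Conversely let $X \in \E(\L_d)$ and suppose that (ii) fails.
Then there are $c > 0$ and contractions $A_n \in \L_d$ with $\|A_n \Om\| \to 0$ and $\|[X, A_n]\| > c$.
The norm is strongly lower semicontinuous.
Thus there are $\rho_n > 0$ such that $\|[X, A_n F]\| > c$ whenever $F \in \L_d$ is a contraction with $\|(I - F)\Om\| \leq \rho_n$.
By passing to a subsequence we may assume that $\sum_{i > n} \|A_i \Om\| \leq \rho_n$ for all $n$.

Let $G_n$ be given by Lemma \ref{L:factor} for $A_n$.
Telescoping gives
\[
\|(I - G_{n+1} \cdots G_m) \Om\| \leq \sum_{i = n+1}^m \|A_i \Om\|.
\]
Hence $G_{n+1} \cdots G_m$ converges strongly, as $m \to \infty$, to a contraction $F_n \in \L_d$ with $\|(I - F_n)\Om\| \leq \rho_n$.
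Put $X_n = 2^{-1/2} A_n F_n$.
Since $F_{n-1} = G_n F_n$ we have
\[
X_n^* X_n = F_n^* F_n - F_{n-1}^* F_{n-1},
\]
and so $\sum_n X_n^* X_n \leq I$.
In particular $X_n \to 0$ strongly, and thus $X_n^* \to 0$ strongly as $X_n \in \L_d$.
For $V_l = L_{1^l 2}$ every sum $\sum_l V_l X_{j_l}$ lies in $\L_d$.
Lemma \ref{L:hump} with $Y = X$ and $\kappa = 0$ then gives $\|[X, X_n]\| \to 0$.
This contradicts $\|[X, A_n F_n]\| > c$.
\end{proof}

\subsection{Lacunary rows}

For the rest of the paper we fix the isometries
\[
W_n := R_{2 1^{2^n - 1}} \quad \text{for } n \geq 1.
\]
They lie in $\R_d$ and have orthogonal ranges.
To a bounded row $B = (B_n)_{n \geq 1}$ over $\R_d$ we associate the operators
\[
X_B := \sum_n B_n W_n^*
\quad \text{and} \quad
J_B \colon \ell^2 \to \F : (c_n) \mapsto \sum_n c_n B_n \Om.
\]
Note that $\|X_B\| = \|B\|$.
The estimate that follows is the one behind Paley's inequality \cite{Pal33}.

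\begin{proposition}\label{P:rows}
We have $\|[X_B, A]\| \leq 2 \|B\| \|A \Om\|$ for all $A \in \L_d$.
If $J_B$ is compact then $X_B \in \E(\L_d)$.
\end{proposition}

\begin{proof}
Fix $\xi \in \F$.
For $l, m \geq 0$ put $\xi_l = \sca{\xi, e_{1^l}}$ and $a_m = R_{21^m}^* A \Om$, so that $\sum_m \|a_m\|^2 \leq \|A\Om\|^2$.
By \eqref{eq:comm} we have
\[
[W_n^*, A] \xi = \sum_{l + m = 2^n - 1} \xi_l a_m.
\]
In each term exactly one of $l$ and $m$ lies in the interval $I_n = [2^{n-1}, 2^n)$.
The Cauchy-Schwarz inequality then gives
\[
\|[W_n^*, A] \xi\| \leq \|\xi\| \Big( \sum_{m \in I_n} \|a_m\|^2 \Big)^{1/2} + \|A\Om\| \Big( \sum_{l \in I_n} |\xi_l|^2 \Big)^{1/2}.
\]
As the $I_n$ are disjoint, we obtain $\sum_n \|[W_n^*, A]\xi\|^2 \leq 4 \|\xi\|^2 \|A\Om\|^2$.
The estimate follows because $[X_B, A] = \sum_n B_n [W_n^*, A]$.

For $A = L_i$ the same formula shows that $[X_B, L_i] = 0$ when $i \neq 2$, and that $[X_B, L_2] \xi = J_B \big( (\xi_{2^n - 1})_n \big)$.
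Theorem \ref{T:crit} now gives the second assertion.
\end{proof}

\subsection{Beyond the Toeplitz algebra}

The Toeplitz algebra $\ca(\R_d)$ contains $\S_R$.
Its elements have limits along infinite words, in analogy with the asymptotic Toeplitz operators of Barr\'{\i}a-Halmos \cite{BH82}.
We exhibit an element of $\E(\L_d)$ that does not.

\begin{theorem}\label{T:diag}
There is a selfadjoint diagonal contraction $X$ such that $\dist(X, \ca(\R_d)) = 1$ and
\[
\|[X, A]\|_2 \leq \sqrt{6} \, \|A\Om\| \quad \text{for all } A \in \L_d.
\]
In particular $\E(\L_d) \neq \S_R$.
\end{theorem}

\begin{proof}
Put $w_0 = \emptyset$ and $w_n = 2 1^{n-1} w_{n-1}$.
For a word $x$ let $\ell(x)$ be the largest $n$ such that $w_n$ is a suffix of $x$.
Define
\[
X e_x = f(x) e_x \quad \text{where} \quad f(x) = \sin \log(\ell(x) + 1).
\]
If $A\Om = \sum_u a_u e_u$ then
\[
\|[X, A]\|_2^2 = \sum_u |a_u|^2 \sum_x |f(ux) - f(x)|^2.
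\]
Fix $u$, and suppose that $\ell(x) = m - 1$ and $\ell(ux) \geq m$.
Then $x = 1^i w_{m-1}$ for some $0 \leq i \leq m-1$, and $u$ ends with $2 1^{m-1-i}$.
Hence there is at most one such $x$ for each $m$.
If moreover $\ell(ux) \geq m + 1$ then $u$ ends with $2 1^m 2 1^{m-1-i}$, which determines $m$ too.
Therefore the inner sum is at most $\sum_m m^{-2} + 4 < 6$.

It remains to compute the distance.
Form the inductive limit of copies of $\F$ under the isometries $L_{21^{n-1}}$.
This gives a Hilbert space and isometries $J_n$ from $\F$ into it such that $J_n L_{21^{n-1}} = J_{n-1}$ and $J_n J_n^*$ increases to the identity.
Each $B \in \R_d$ induces an operator $\widetilde{B}$ with $\widetilde{B} J_n = J_n B$.
Hence $J_n B J_n^* = \widetilde{B} J_n J_n^*$ converges $*$-strongly.
The operators $T$ for which $J_n T J_n^*$ converges $*$-strongly form a C*-algebra, which thus contains $\ca(\R_d)$.
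Since $J_n e_{w_n} = J_0 \Om$, we deduce that $\sca{T e_{w_n}, e_{w_n}}$ converges for every $T \in \ca(\R_d)$.
However $\sca{X e_{w_n}, e_{w_n}} = \sin\log(n+1)$ accumulates at both $1$ and $-1$.
\end{proof}

\section{The essential bicommutant}\label{S:bicom}

\subsection{Finitely many generators}

For $Y \in \B(\F)$ we write
\[
\kappa(Y) := \sup \{ \|[Y, X]\|_e \mid X \in \E(\L_d), \, \|X\| \leq 1 \}.
\]
Our first step is to pass from essential norms to norms on a suitable family.

\begin{definition}
An operator is \emph{$N$-admissible} if it equals $X_B$ for a finitely supported row contraction $B$ over $\R_d$ such that $B_n = 0$ for $n < N$ and $\|J_B\| \leq N^{-1/2}$.
\end{definition}

\begin{proposition}\label{P:uniform}
For every $\eps > 3\kappa(Y)$ there is an $N$ such that $\|[Y, X]\| \leq \eps$ for every $N$-admissible $X$.
\end{proposition}

\begin{proof}
Suppose not.
Then we can choose integers $N_1 < N_2 < \cdots$ and $N_j$-admissible operators $X_j$ with $\|[Y, X_j]\| > \eps$, such that the row $B^j$ of $X_j$ is supported in $[N_j, N_{j+1})$.
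We have
\[
X_j^* X_j \leq \sum_{N_j \leq n < N_{j+1}} W_n W_n^*,
\]
and so $\sum_j X_j^* X_j \leq I$.
For a word $x$ we compute
\[
\|X_j^* e_x\|^2 = \sum_n \|(B^j_n)^* e_x\|^2 = \sum_{x = yv} \sum_n |\sca{B^j_n \Om, e_v}|^2 \leq \frac{|x| + 1}{N_j}.
\]
Hence $X_j^* \to 0$ strongly.

Given $j_1 < j_2 < \cdots$, we have $\sum_l W_l X_{j_l} = X_B$ for the row $B = \sum_l W_l B^{j_l}$.
The rows $B^{j_l}$ have disjoint supports and the $W_l$ have orthogonal ranges.
Thus $B$ is a row contraction over $\R_d$.
For the same reason $J_B$ is an orthogonal sum of finite rank operators of norms at most $N_{j_l}^{-1/2}$, and so it is compact.
By Proposition \ref{P:rows} the operator $X_B$ lies in the unit ball of $\E(\L_d)$, as does each $W_l$.
Lemma \ref{L:hump} with $V_l = W_l$ now yields $\limsup_j \|[Y, X_j]\| \leq 3\kappa(Y) < \eps$, a contradiction.
\end{proof}

\begin{theorem}\label{T:bicom}
For every $Y \in \B(\F)$ we have
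\[
\tfrac12 \kappa(Y) \leq \dist(Y, \S_L) \leq 24 \, \kappa(Y).
\]
In particular $\E(\E(\L_d)) = \S_L$.
\end{theorem}

\begin{proof}
The first inequality holds because $\S_L \subseteq \E(\E(\L_d))$.
For the second one fix $\eps > 3\kappa(Y)$ and let $N$ be given by Proposition \ref{P:uniform}.
By Proposition \ref{P:dist} it suffices to show that $\theta_N(Y) \leq 8\eps$.
To this end fix $m \geq 1$ and write $Q = Q_N^{(m)}$.

\smallskip
\noindent $\bullet$ \textbf{Rows.}
Choose distinct integers $n(i,u) \geq N$ for $1 \leq i \leq m$ and $|u| < N$.
Let $\Gamma \colon \F \to \F^{(m)}$ be the column with entries
\[
\Gamma_i := N^{-1/2} \sum_{|u| < N} R_u W_{n(i,u)}^*.
\]
Then
\[
\Gamma_i \Gamma_j^* = \frac{\delta_{i,j}}{N} \sum_{|u| < N} R_u R_u^* = \frac{\delta_{i,j}}{N} \sum_{k = 0}^{N-1} Q_k.
\]
Hence $\Gamma$ is a contraction and $\Gamma \Gamma^* Q = Q$.

Let $B = (B_1, \dots, B_m)$ be a row contraction over $\R_d$.
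Then $B\Gamma$ is the contraction associated with the row that has $N^{-1/2} B_i R_u$ in position $n(i,u)$.
For scalars $c_{i,u}$ we have
\[
\Big\| \sum_{i,u} c_{i,u} N^{-1/2} B_i R_u \Om \Big\|
= N^{-1/2} \Big\| \sum_i B_i \sum_u c_{i,u} e_u \Big\|
\leq N^{-1/2} \Big( \sum_{i,u} |c_{i,u}|^2 \Big)^{1/2}.
\]
Thus $B\Gamma$ is $N$-admissible, and so $\|Y B \Gamma - B \Gamma Y\| \leq \eps$.
Put $Z := \Gamma Y \Gamma^*$, which does not depend on $B$.
Multiplying on the right by $\Gamma^* Q$ gives
\begin{equation}\label{eq:row}
\|(Y B - B Z) Q\| \leq \eps \quad \text{for every row contraction } B \text{ of length } m \text{ over } \R_d.
\end{equation}

\smallskip
\noindent $\bullet$ \textbf{Matrices.}
Let $V = (W_1, \dots, W_m)$ and $Y_0 = V^* Y V$.
For a contraction $\Theta \in M_m(\R_d)$ we apply \eqref{eq:row} to $B = V\Theta$ and multiply on the left by $V^*$.
We obtain
\begin{equation}\label{eq:matrix}
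\|(Y_0 \Theta - \Theta Z) Q\| \leq \eps.
\end{equation}
In particular $\|(U^* Y_0 U - Z) Q\| \leq \eps$ for every scalar unitary matrix $U$.
Averaging over the unitary group of $\mathbb{C}^m$ gives a $Y_1 \in \B(\F)$ with $\|(Y_1^{(m)} - Z) Q\| \leq \eps$.
Together with \eqref{eq:row} for $B = (I, 0, \dots, 0)$ this yields $\|(Y - Y_1) Q_N\| \leq 2\eps$.
Therefore
\[
\|(Y^{(m)} - Z) Q\| \leq 3\eps \quad \text{and} \quad \|(Y^{(m)} - Y_0) Q\| \leq 4\eps,
\]
where the second estimate uses \eqref{eq:matrix} for $\Theta = I$.
Finally $\Theta Q = Q \Theta Q$, and so
\[
[Y^{(m)}, \Theta] Q = (Y^{(m)} - Y_0) Q \Theta Q + (Y_0 \Theta - \Theta Z) Q + \Theta (Z - Y^{(m)}) Q
\]
has norm at most $8\eps$.
Since $N$ does not depend on $m$, we conclude that $\theta_N(Y) \leq 8\eps$.
\end{proof}

\begin{corollary}
The image of $\S_L$ in the Calkin algebra equals its bicommutant.
However there are $X \in \E(\L_d)$ and $Y \in \E(\R_d)$ such that $[X, Y]$ is not compact.
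\end{corollary}

\begin{proof}
By Theorem \ref{T:bicom} the image of $\S_L$ is a commutant, which gives the first claim.
The mirror image of Theorem \ref{T:diag} provides a $Y \in \E(\R_d)$ outside $\S_L = \E(\E(\L_d))$.
\end{proof}

\subsection{Infinitely many generators}\label{Ss:infty}

Now let $d = \infty$.
Fact (a) remains valid \cite{DP99}.
The adjoints of the creation operators are no longer in the essential bicommutant, and the argument is shorter.

\begin{theorem}\label{T:infty}
We have $\E(\E(\L_\infty)) = \L_\infty + \K$.
\end{theorem}

\begin{proof}
One inclusion is trivial.
The row $R = (R_1, R_2, \dots)$ is an isometry from $\F \otimes \ell^2$ onto $\Om^\perp$, and $AR = R(A \otimes I)$ for $A \in \L_\infty$.
If $\Theta$ commutes with $\L_\infty \otimes I$ then $[R \Theta R^*, A] R = 0$.
Hence $[R \Theta R^*, A]$ has rank at most one, and $R \Theta R^* \in \E(\L_\infty)$.

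Let $Y \in \E(\E(\L_\infty))$.
Then
\[
[R^* Y R, \Theta] = R^* [Y, R \Theta R^*] R
\]
is compact for every such $\Theta$.
In particular $R^* Y R$ essentially commutes with the type I factor $I \otimes \B(\ell^2)$.
By the Johnson-Parrott theorem \cite{JP72} it is a compact perturbation of an element $Y_1 \otimes I$ of the commutant.
Taking $\Theta = R_i \otimes I$ shows that $[Y_1, R_i] \otimes I$ is compact, and hence zero.
Thus $Y_1 \in \L_\infty$, and modulo $\K$ we have $Y \equiv R (Y_1 \otimes I) R^* = Y_1 R R^* \equiv Y_1$.
\end{proof}

\section{Commutants modulo Schatten classes}\label{S:schatten}

We return to $2 \leq d < \infty$.
For $0 < p < \infty$ let $\E_p(\L_d)$ be the algebra of the operators $X$ such that $[X, A]$ is in the Schatten $p$-class for all $A \in \L_d$.
It contains $\R_d$ and the $R_i^*$, and so its norm closure contains $\S_R$.

\subsection{The trace class}

\begin{theorem}\label{T:trace}
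We have $\E_1(\L_d) \subseteq \S_R$.
\end{theorem}

\begin{proof}
Let $X \in \E_1(\L_d)$.
By the closed graph theorem there is an $M$ such that $\|[X, A]\|_1 \leq M \|A\|$ for all $A \in \L_d$.
The isometries $V_n = L_{1^n 2}$ have orthogonal ranges, and so $V_n \to 0$ weakly.
By passing to a subsequence we may assume that $V_n^* X V_n$ converges weakly to some $X'$.
Put $\Delta(A) = X' A - A X$, and apply $\Delta$ entrywise to rows and columns.
For $k \geq 0$ let
\[
\nu_k := \sup \{ \|\Delta(C) Q_k\|_1 \mid C \text{ is a finite column contraction over } \L_d \}.
\]

\smallskip
\noindent $\bullet$ \textbf{Columns.}
We claim that $\nu_k \to 0$.
For a column contraction $C$ of length $m$ and $V = (V_{n_1}, \dots, V_{n_m})$ with $n_1 < \dots < n_m$, the operator
\[
V^* [X, VC] = (V^* X V) C - C X
\]
has trace norm at most $M$.
Let $n_m, n_{m-1}, \dots, n_1$ tend to infinity, in this order.
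Then $V^* X V$ tends weakly to $(X')^{(m)}$.
As the trace norm is weakly lower semicontinuous, we get $\nu_0 \leq M$.

Suppose that $\nu_k > c > 0$ for all $k$.
Then there are column contractions $C_j$ and integers $k_1 < k_2 < \cdots$ such that $\|\Delta(C_j)(Q_{k_j} - Q_{k_{j+1}})\|_1 > c$.
Stack $C_1, \dots, C_n$ and divide by $\sqrt{n}$ to form a column contraction $C$.
The trace norm dominates the sum of the trace norms of diagonal blocks.
Hence $M \geq \|\Delta(C)\|_1 \geq c \sqrt{n}$ for every $n$, which is impossible.
Since $(\nu_k)$ is decreasing, the claim follows.

\smallskip
\noindent $\bullet$ \textbf{Rows.}
Let $B = (A_1, \dots, A_m)$ be a row contraction over $\L_d$.
Fix a unit vector $\eta$ and put $y_i = Q_k \Delta(A_i)^* \eta$.
We claim that $\sum_i \|y_i\|^2 \leq \nu_k^2$.
Multiplying $B$ on the right by a scalar unitary matrix does not change this sum, and so we may assume that the $y_i$ are orthogonal.
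If $c_i \geq 0$ and $\sum_i c_i^2 = 1$ then $C = (c_i A_i)_i$ is a column contraction.
Pairing each entry of $\Delta(C) Q_k$ with $\eta$ gives the operator $\xi \mapsto (c_i \sca{\xi, y_i})_i$, whose trace norm is $\sum_i c_i \|y_i\|$.
Thus $\sum_i c_i \|y_i\| \leq \nu_k$, and the claim follows.

Write $Q = Q_k^{(m)}$.
We have shown that $\|\Delta(B) Q\| \leq \nu_k$, and in particular $\|\Delta(I) Q_k\| \leq \nu_k$.
Since $X B - B X^{(m)} = \Delta(B) - \Delta(I) B$ and $BQ = Q_k B Q$, we obtain
\[
\|(X B - B X^{(m)}) Q\| \leq 2 \nu_k.
\]

\smallskip
\noindent $\bullet$ \textbf{Matrices.}
For a contraction $\Theta \in M_m(\L_d)$ and $V = (V_1, \dots, V_m)$ we have
\[
V [X^{(m)}, \Theta] = (X V \Theta - V \Theta X^{(m)}) - (X V - V X^{(m)}) \Theta.
\]
Hence $\|[X^{(m)}, \Theta] Q\| \leq 4 \nu_k$.
The mirror image of Proposition \ref{P:dist} gives $X \in \S_R$.
\end{proof}

\subsection{The weak trace class}

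Augat-Jury-Pascoe \cite{AJP20} discovered that a contractive column of free multipliers can have a large row norm.
We need an explicit instance of this, with control on the support of a norming vector.

\begin{lemma}\label{L:cr}
For every $N \geq 1$ there are $B_1, \dots, B_N \in \R_d$ and a unit vector $\eta$ such that
\[
\sum_i B_i^* B_i = I \quad \text{and} \quad \sum_i \|B_i^* \eta\|^2 \geq N/4.
\]
Moreover every word in the support of $\eta$ ends with $1$ and does not contain $22$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $N$-th root of unity and put $g_i(z) = N^{-1} \sum_{l=0}^{N-1} (\omega^{-i} z)^l$.
Then $\sum_i |g_i|^2 = 1$ on the circle and $\|g_i\|_\infty = 1$.
Choose polynomials $h_i$ of norm one in $H^2$ with $\|T_{g_i}^* h_i\| \geq 1/2$.
We may assume that $h_i(0) = 0$, since $\|T_{g_i}^* (z h_i)\| \geq \|T_{g_i}^* h_i\|$.

The range of $R_2$ lies in $\ker R_1^*$.
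Thus each nonzero vector $R_2 \xi$ generates a reducing subspace on which $R_1$ is the unilateral shift.
Therefore $H_i := h_i(R_1) R_2$ is an isometry, and $\|g_i(R_1)^* H_i \xi\| \geq \|\xi\|/2$ for all $\xi$.
The operators $B_i := H_1 \cdots H_{i-1} \, g_i(R_1)$ and the vector $\eta := H_1 \cdots H_N \Om$ have the required properties.
\end{proof}

\begin{theorem}\label{T:weak}
There is a contraction $X$ with $\dist(X, \S_R) \geq 1/4$, such that the singular values of its commutators satisfy
\[
s_j([X, A]) \leq \frac{16}{j} \|A\Om\| \quad \text{for all } A \in \L_d \text{ and } j \geq 1.
\]
\end{theorem}

\begin{proof}
For $n \geq 0$ let $\C_n$ be the set of the $2^n$ words that consist of $22$ followed by $n$ blocks, each equal to $11$ or $12$.
Reading from the right in blocks of two letters shows that $\bigcup_n \C_n$ is a suffix code.
For $n \geq 1$ let $(B_c)_{c \in \C_n}$ and $\eta_n$ be given by Lemma \ref{L:cr} for $N = 2^n$.
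Define
\[
X_n := 2^{-n/2} \sum_{c \in \C_n} B_c R_c^* \quad \text{and} \quad X := \sum_{n \geq 1} W_n X_n.
\]
We have $\|X_n \xi\|^2 \leq \sum_{c \in \C_n} \|R_c^* \xi\|^2$, and hence $X$ is a contraction.

\smallskip
\noindent $\bullet$ \textbf{The distance.}
The vector $\zeta_n = X_n^* \eta_n$ has norm at most $1$, and
\[
\sca{X \zeta_n, W_n \eta_n} = \|\zeta_n\|^2 = 2^{-n} \sum_{c \in \C_n} \|B_c^* \eta_n\|^2 \geq 1/4.
\]
If $B \in \R_d$ and $|w| \leq 2n$ then every word in the support of $B R_w^* \zeta_n$ contains $22$.
No word in the support of $W_n \eta_n$ does.
The operators $B R_w^*$ span a dense subspace of $\S_R$ by the mirror image of Proposition \ref{P:dist}.
Thus $\sca{S \zeta_n, W_n \eta_n} \to 0$ for every $S \in \S_R$, and so $\dist(X, \S_R) \geq 1/4$.

\smallskip
\noindent $\bullet$ \textbf{The commutators.}
Let $A \in \L_d$ and $a = A\Om$.
Fix $k \in \{2l, 2l+1\}$.
For $n \geq l$ let $\U_n$ be the set of words obtained by deleting the last $k$ letters from the words in $\C_n$.
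Then $|\U_n| \leq 2^{n-l}$, and the disjoint union $\bigcup_{n \geq l} \U_n$ is a suffix code.
Indeed $\U_n = \C_{n-l}$ when $k = 2l$, and $\U_n 2 \subseteq \C_{n-l}$ when $k = 2l+1$.
For $|x| = k$, equation \eqref{eq:comm} gives
\[
[X, A] e_x = \sum_{n \geq \max\{l,1\}} 2^{-n/2} W_n \sum_{u \in \U_n, \, ux \in \C_n} B_{ux} R_u^* a.
\]
We apply the Cauchy-Schwarz inequality to the inner sum and then use that $\sum_{c \in \C_n} B_c^* B_c = I$.
This yields
\begin{align*}
\sum_{|x| = k} \|[X, A] e_x\|^2
& \leq 2^{-l} \sum_n \sum_{u \in \U_n} \sum_{x : \, ux \in \C_n} \|B_{ux} R_u^* a\|^2 \\
& \leq 2^{-l} \sum_n \sum_{u \in \U_n} \|R_u^* a\|^2
\leq 2^{-l} \|a\|^2.
\end{align*}
Summing over the lengths gives $\|[X, A] Q_{2l}\|_2^2 \leq 4 \cdot 2^{-l} \|a\|^2$ for every $l \geq 0$.

On the other hand $[X, A] e_x = 0$ unless $x$ is a proper suffix of a word in $\bigcup_n \C_n$.
There are $2^i$ such suffixes of length $2i$ and $2^{i+1}$ of length $2i+1$.
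Hence $[X, A] P_{2l}$ has rank less than $3 \cdot 2^l$, and so
\[
s_{4 \cdot 2^l}([X, A]) \leq s_{2^l}([X, A] Q_{2l}) \leq 2^{-l/2} \|[X, A] Q_{2l}\|_2 \leq 2 \cdot 2^{-l} \|a\|.
\]
This proves the estimate for $4 \cdot 2^l \leq j < 8 \cdot 2^l$.
For $j < 4$ it follows from $\|[X, A]\|_2 \leq 2 \|a\|$.
\end{proof}

\begin{corollary}\label{C:schatten}
The norm closure of $\E_p(\L_d)$ equals $\S_R$ if and only if $p \leq 1$.
\end{corollary}

\begin{proof}
For $p \leq 1$ apply Theorem \ref{T:trace}.
The operator of Theorem \ref{T:weak} lies in $\E_p(\L_d) \setminus \S_R$ for every $p > 1$.
\end{proof}

\end{document}
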